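\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand\thesection{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newcommand{\ug}{U_q[\widehat{gl(N|N)}]}
\newcommand{\us}{U_q[\widehat{sl(N|N)}]}
\newcommand{\e}{\epsilon}
\newcommand{\nord}[1]{{:}\,#1\,{:}}
\newcommand{\Lf}{{\sf L}}
\newcommand{\Rt}{{\sf R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A Short Proof of the Level-One Bosonization of\\[4pt]
Quantum Affine Superalgebra $\ug$}
\vskip.3in
{\bf Abstract}
\end{center}

Zhang's level-one free boson realization of $\ug$ is derived from one
contraction formula and one Clifford relation. The quartic Serre relation is
reduced to an identity free of $q$, so that no product of four currents has to
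be computed. The vertex operators arise as the currents of two extra nodes.

\section{Introduction}

Free boson formulae for level-one modules and their $q$-vertex operators
\cite{FR} are the basic tool in the algebraic analysis of lattice models
\cite{JM}. For quantum affine algebras they go back to Frenkel and Jing
\cite{FJ}. Kimura, Shiraishi and Uchiyama \cite{KSU} treated
$U_q[\widehat{sl(M|N)}]$ with $M\neq N$. Zhang \cite[Theorem 1]{Zha} then
realized $\ug$ in the root system whose simple roots are all odd, and the
resulting modules were studied in \cite{YZ}. There are now analogues for
quantum toroidal superalgebras \cite{BM} and double super Yangians \cite{XLZ}.

The proofs known to us work by direct calculation of operator products. The one
in \cite{Zha} tabulates fifteen products for one factor of the currents and
four for the other, and works out one commutator as a sample. It contains no
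calculation for the quartic Serre relation. A direct check of that relation
involves ten orderings of four currents, each with its own region of expansion
and each a sum of two or four exponentials. It also depends on the parity of
the node and on the sign of the currents.

In this paper we prove Zhang's realization in full, with two simplifications.
First, we never expand the factors that contain $q$-differences. They generate
a Clifford algebra, and only their anticommutators are used. Second, we show
that in any representation by fields, the Serre relation at a node $l$ follows
from the quadratic relations and the identity
\[
\{X^l(z'),[X^l(z),X^{l-1}(u)X^{l+1}(u)]\}=0 .
\]
In the Fock space this identity is immediate, because
$\alpha_{l-1}+\alpha_{l+1}$ is orthogonal to $\alpha_l$. The proof of the
realization quotes no earlier result.

Several ingredients have precedents. The $\eta\xi$ fermions are classical
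\cite{FMS}, and serve in \cite{KSU,YZ} to cut out submodules. The formula for
the derivation $d$ follows those two papers. The principle that Serre relations
amount to vanishing (``wheel'') conditions on correlation functions is known
\cite{DF,FJM}; for the quartic relation see \cite{Tsy,NT}. The identity above
is an operator version of that principle. What we add is this version and its
short proof. A link between currents and vertex operators appears in \cite{DI},
Serre-type relations for vertex operators are used in \cite{KSU}, and the
$q$-bracket manipulations of section IV are of the kind found in \cite{Jing}.

Section II gives the defining relations and the criterion for the Serre
relation. Section III proves the realization. Section IV, which is not needed
for that proof, applies it to the vertex operators of \cite[Theorem 2]{Zha}.
There three cocycle factors have to be corrected.

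\section{The Superalgebra $\ug$ and Its Serre Relation}

Let $q\in\mathbb C^\times$ not be a root of unity, and fix $\ln q$. We write
\[
[n]_q=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad
\delta(z)=\sum_{n\in\mathbb Z}z^n,\qquad
[A,B]_t=AB-(-1)^{[A][B]}tBA,
\]
where $[A]$ is the parity, and $[A,B]=[A,B]_1$, $\{A,B\}=AB+BA$. Put $r=2N-1$
and $s_j=(-1)^{j+1}$. The extended Cartan matrix $(a_{ij})_{1\le i,j\le 2N}$ is
symmetric, with non-zero entries
\[
a_{i,i+1}=s_i\quad(1\le i<r),\qquad a_{i,2N}=2s_i\quad(1\le i\le r).
\]

The algebra has odd generators $X^{\pm,i}_n$ ($1\le i\le r$, $n\in\mathbb Z$)
and even generators $H^j_n$, $q^{\pm H^j_0}$ ($1\le j\le 2N$, $n\ne0$), $c$ and
$d$. Set
\[
X^{\pm,i}(z)=\sum_nX^{\pm,i}_nz^{-n-1},\qquad
\psi^{\pm,j}(z)=q^{\pm H^j_0}
\exp\Big(\pm(q-q^{-1})\sum_{n>0}H^j_{\pm n}z^{\mp n}\Big).
\]
The element $c$ is central. The $q^{H^j_0}$ commute with one another, with $d$
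and with all $H^{j'}_n$. The other relations are \cite{Zha}
\begin{gather}
[d,H^j_n]=nH^j_n,\qquad [d,X^{\pm,i}_n]=nX^{\pm,i}_n,\label{d}\\
[H^j_n,H^{j'}_m]=\delta_{n+m,0}\frac{[a_{jj'}n]_q[nc]_q}{n},\qquad
q^{H^j_0}X^{\pm,i}(z)q^{-H^j_0}=q^{\pm a_{ij}}X^{\pm,i}(z),\label{HH}\\
[H^j_n,X^{\pm,i}(z)]=\pm\frac{[a_{ij}n]_q}{n}q^{\mp|n|c/2}z^nX^{\pm,i}(z),
\label{HX}\\
\{X^{+,i}(z),X^{-,j}(w)\}=\frac{\delta_{ij}}{(q-q^{-1})zw}
\sum_\pm\pm\,\delta(q^{\pm c}w/z)\,\psi^{\pm,i}(q^{\pm c/2}w),\label{pm}\\
\{X^{\pm,i}(z),X^{\pm,j}(w)\}=0\qquad\text{if }a_{ij}=0,\label{zero}\\
(z-q^{\pm a_{ij}}w)X^{\pm,i}(z)X^{\pm,j}(w)
=(w-q^{\pm a_{ij}}z)X^{\pm,j}(w)X^{\pm,i}(z),\label{quad}
\end{gather}
and, for $1<l<r$, the Serre relation
\begin{equation}\label{serre}
\big[[X^{\pm,l}_m,X^{\pm,l-1}(u)]_{q^{-s_l}},
[X^{\pm,l}_n,X^{\pm,l+1}(v)]_{q^{s_l}}\big]+(m\leftrightarrow n)=0 .
\end{equation}
For $a_{ij}=0$, (\ref{quad}) follows from (\ref{zero}).

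Call a series of operators {\it regular} if, on each vector, the powers of each
variable are bounded below. A {\it field} is a regular series in one variable.
We use two elementary facts.
\begin{itemize}
\item[(F1)] One may put $u=v$ in a regular series in $u,v$. If the result is
zero, the series is $u-v$ times a regular series. Indeed, on each vector every
homogeneous component is a Laurent polynomial.
\item[(F2)] Multiplication by $u-v$ is injective on series whose powers of $v$
are bounded below, as the lowest power of $v$ shows. The same holds for $u$.
\end{itemize}

\begin{Proposition}\label{crit}
Let $t\neq0$, and let $X,U,V$ be odd fields with
$\{X(z),X(z')\}=0$, $\{U(u),V(v)\}=0$ and
\begin{equation}\label{hyp}
\begin{aligned}
(z-tu)X(z)U(u)&=(u-tz)U(u)X(z),\\
(z-t^{-1}v)X(z)V(v)&=(v-t^{-1}z)V(v)X(z).
\end{aligned}
\end{equation}
Then $U(u)V(v)$ is regular. If moreover
\begin{equation}\label{wheel}
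\{X(z'),[X(z),U(u)V(u)]\}=0,
\end{equation}
then $[[X_m,U(u)]_\tau,[X_n,V(v)]_{\tau^{-1}}]+(m\leftrightarrow n)=0$ for
$\tau=t^{\pm1}$ and all $m,n$.
\end{Proposition}

\noindent{\it Proof.} The series $M=U(u)V(v)=-V(v)U(u)$ is regular, since the
first expression bounds the powers of $v$ and the second those of $u$. By
polarization it suffices to show that
$\Sigma=[[x,U]_\tau,[x,V]_{\tau^{-1}}]$ vanishes for every finite linear
combination $x$ of the modes $X_n$. As $x^2=0$,
\begin{equation}\label{Sigma}
\Sigma=\{x,UxV\}-\{x,VxU\}+(t+t^{-1})\,xMx .
\end{equation}
Let $x'$ be $x$ with each $X_n$ replaced by $X_{n+1}$. Write
$u-v=(u-tz)+(tz-v)$, apply (\ref{hyp}) to $U(u)X(z)V(v)$, and take modes in
$z$. This gives the first of the identities
\begin{align}
(u-v)\,UxV&=(x'-tux)M-M(x'-tvx),\label{A}\\
(u-v)\,VxU&=(x'-t^{-1}vx)M-M(x'-t^{-1}ux).\label{B}
\end{align}
The second follows from the symmetry $(U,u,t)\leftrightarrow(V,v,t^{-1})$.
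In their difference $x'$ cancels. Since $\{x,xM\}=\{x,Mx\}=xMx$, the
anticommutator of that difference with $x$ reads
\[
(u-v)\,\Sigma=0 .
\]

By (F2) it remains to show that $\Sigma$ is regular. Let $K=\{x,UxV\}$. By
(\ref{A}), $(u-v)K$ is regular. Its value at $v=u$ is
$\{x,[x'-tux,U(u)V(u)]\}$, which is zero by (\ref{wheel}). By (F1),
$(u-v)K=(u-v)K_0$ with $K_0$ regular. On each vector the powers of $v$ in $K$
are bounded below, so $K=K_0$ by (F2). By symmetry $\{x,VxU\}$ is regular too,
and hence so is $\Sigma$. \hfill$\Box$

\section{Level-One Realization by Free Bosons}

Take oscillators $a^j_n,Q_{a^j}$ ($1\le j\le2N$) and $c^k_n,Q_{c^k}$
($1\le k\le N$) whose only non-zero commutators are
\[
[a^j_n,a^j_{-n}]=s_j\frac{[n]_q^2}{n},\quad [a^j_0,Q_{a^j}]=s_j,\qquad
[c^k_n,c^k_{-n}]=\frac{[n]_q^2}{n},\quad [c^k_0,Q_{c^k}]=1 .
\]
For $1\le i\le r$ put
\begin{gather*}
A^i_n=s_i(a^i_n+a^{i+1}_n),\qquad Q_{A^i}=s_i(Q_{a^i}+Q_{a^{i+1}}),\qquad
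A^{2N}_n=\frac{q^n+q^{-n}}2\sum_{j=1}^{2N}s_ja^j_n,\\
H^i(z;\kappa)=Q_{A^i}+A^i_0\ln z
-\sum_{n\ne0}\frac{A^i_n}{[n]_q}q^{\kappa|n|}z^{-n},\qquad
c^k(z)=Q_{c^k}+c^k_0\ln z-\sum_{n\ne0}\frac{c^k_n}{[n]_q}z^{-n}.
\end{gather*}
Normal ordering places the $Q$'s and the negative modes on the left. Let
\[
\eta^k(z)=\nord{e^{c^k(z)}},\qquad \xi^k(z)=\nord{e^{-c^k(z)}},\qquad
\partial\xi^k(z)=\frac{\xi^k(qz)-\xi^k(q^{-1}z)}{(q-q^{-1})z}.
\]

A Fock space is the polynomial ring in the negative modes, with given complex
values of the zero modes. The operators $e^Q$ shift these values. Let $\cal F$
be the direct sum of all Fock spaces on which
\begin{equation}\label{int}
A^i_0+s_i\,c_0^{\lceil i/2\rceil}\in\mathbb Z\qquad(1\le i\le r).
\end{equation}
This is exactly the condition for the currents below to have integral powers of
$z$. We grade $\cal F$ by $\lfloor{\rm Re}\sum_kc^k_0\rfloor$ modulo 2.

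\begin{Theorem}[Zhang]\label{main}
A representation of $\ug$ on $\cal F$ is given by $c=1$, $H^j_n=A^j_n$ and
\begin{equation}\label{X}
X^{\pm,i}(z)=Z^{\pm,i}(z)Y^{\pm,i}(z),\qquad
Z^{\pm,i}(z)=\nord{e^{\pm H^i(z;\mp\frac12)}}\,F^{\pm,i},
\end{equation}
where
\[
F^{\pm,i}=\prod_{m<i,\ m\ {\rm odd}}e^{\pm s_i\pi\sqrt{-1}\,a^m_0},\qquad
Y^{+,2k-1}=-Y^{-,2k}=\eta^k,\qquad Y^{-,2k-1}=Y^{+,2k}=\partial\xi^k .
\]
The derivation acts by
$-d=\deg+\frac12\sum_js_j(a^j_0)^2+\frac12\sum_kc^k_0(c^k_0+1)$, where
$a^j_{-n}$ and $c^k_{-n}$ have degree $n$.
\end{Theorem}

\noindent{\it Proof.} Every $Z$ commutes with every $Y$. Taken separately,
these factors may contain non-integral powers. On each Fock space this is one
overall monomial, which we ignore when we speak of regularity.

\medskip\noindent{\it Step 1. Two formulae.}
Let $B,B'$ be linear combinations of the bosons with
$[B_n,B'_{-n}]=b[n]_q^2/n$ and $[B_0,Q_{B'}]=b$, and form their fields as for
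$H^i$. The annihilation part of $B(z;\kappa)$ and the creation part of
$B'(w;\kappa')$ have commutator
$b\ln z-b\sum_{n>0}(q^{\kappa+\kappa'}w/z)^n/n$. Hence
\begin{equation}\label{wick}
\nord{e^{B(z;\kappa)}}\ \nord{e^{B'(w;\kappa')}}
=(z-q^{\kappa+\kappa'}w)^b\,\nord{e^{B(z;\kappa)+B'(w;\kappa')}},
\end{equation}
where a binomial is always expanded in powers of its second term.

Let $m(i)$ be the odd one of $i,i+1$. Among the $a^m_0$ with $m$ odd,
$Z^{\pm,j}$ shifts only $a_0^{m(j)}$, and by $\pm1$. So $F^{\pm,i}$
anticommutes with $Z^{\pm,j}$ if $m(j)<m(i)$ and commutes with it otherwise.
For signs $\e,\e'$ we thus have, with one regular series $W$,
\begin{equation}\label{ZZ}
Z^{\e,i}(z)Z^{\e',j}(w)=(z-pw)^b\,W,\qquad
Z^{\e',j}(w)Z^{\e,i}(z)=\sigma\,(w-pz)^b\,W.
\end{equation}
Here $p=q^{-(\e+\e')/2}$ and $b=\e\e'a_{ij}$. The sign $\sigma$ is $+1$ if
$m(i)=m(j)$, that is, if $i=j$ or $a_{ij}=-1$. Otherwise it is $-1$.

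By (\ref{wick}), $\{\eta^k(z),\eta^k(w)\}=\{\xi^k(z),\xi^k(w)\}=0$. Since
$(z-w)^{-1}+(w-z)^{-1}=z^{-1}\delta(w/z)$, also
$\{\eta^k(z),\xi^k(w)\}=z^{-1}\delta(w/z)(z/w)^{c^k_0}$. With
$k=\lceil i/2\rceil$ this gives the Clifford relation
\begin{equation}\label{YY}
\begin{aligned}
\{Y^{\e,i}(z),Y^{\e,i}(w)\}&=0,\\
\{Y^{+,i}(z),Y^{-,i}(w)\}&=\frac1{(q-q^{-1})zw}\sum_\pm\pm\,
\delta(q^{\pm1}w/z)\Big(\frac{z}{q^{\pm1}w}\Big)^{s_ic^k_0}.
\end{aligned}
\end{equation}
The last expression is killed by $(z-qw)(z-q^{-1}w)$. It depends on $c^k_0$
only modulo $\mathbb Z$, so it commutes with every $Z$ and $Y$. If $a_{ij}=1$,
then $Y^{\e,j}=\pm Y^{-\e,i}$. For all other pairs $i\ne j$ the $Y$'s involve
different bosons and commute.

\medskip\noindent{\it Step 2. The Cartan generators.}
The definitions give
$[A^j_n,A^{j'}_{-n}]=[a_{jj'}n]_q[n]_q/n$ and $[A^j_0,Q_{A^i}]=a_{ij}$.
This proves (\ref{HH}). It also gives
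$[A^j_n,H^i(z;\kappa)]=[a_{ij}n]_q\,q^{\kappa|n|}z^n/n$, which proves
(\ref{HX}). The coefficient of $z^\nu$ raises $-d$ by $\nu$ in $Z^{\pm,i}$ and
$\xi^k$, and by $\nu+1$ in $\eta^k$ and $\partial\xi^k$. This proves (\ref{d}).

\medskip\noindent{\it Step 3. The quadratic relations.}
Consider $X^{\e,i}(z)$ and $X^{\e',j}(w)$, and write $Y=Y^{\e,i}(z)$,
$Y'=Y^{\e',j}(w)$.

If $|i-j|\ge2$, the $Z$'s anticommute and the $Y$'s commute. So the currents
anticommute.

Let $a_{ij}=-1$. For $\e=\e'$, both sides of (\ref{quad}) equal $WYY'$. For
$\e\ne\e'$, the anticommutator is $\big((z-w)+(w-z)\big)WYY'=0$.

Let $a_{ij}=1$. For $\e=\e'$, the two sides of (\ref{quad}) differ by
$(z-qw)(z-q^{-1}w)W\{Y,Y'\}=0$. For $\e\ne\e'$, the product
$YY'=\pm Y^{\e,i}(z)Y^{\e,i}(w)$ is antisymmetric in $z,w$. It is therefore
regular and, by (F1), divisible by $z-w$. So the anticommutator, which is
$z^{-1}\delta(w/z)WYY'$, vanishes.

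If $i=j$, the anticommutator is $W\{Y,Y'\}$. This is zero for $\e=\e'$. For
$(\e,\e')=(+,-)$ we have $W=\nord{e^{H^i(z;-\frac12)-H^i(w;\frac12)}}$. By
(\ref{int}), the series multiplying each delta function has integral powers, so
we may put $z=q^{\pm1}w$ in it. Then $W$ becomes $\psi^{\pm,i}(q^{\pm1/2}w)$,
and (\ref{YY}) gives (\ref{pm}).

This proves (\ref{pm})--(\ref{quad}).

\medskip\noindent{\it Step 4. The Serre relation.}
Let $i,j$ be the neighbours of $l$, with $a_{li}=1$ and $a_{lj}=-1$. We apply
proposition \ref{crit} to $X=X^{\e,l}$, $U=X^{\e,i}$, $V=X^{\e,j}$ and
$t=q^\e$. Only (\ref{wheel}) is left to check. We have
\[
U(u)V(u)=\pm G(u)Y^{-\e,l}(u),\qquad G(u)=Z^{\e,i}(u)Z^{\e,j}(u)Y^{\e,j}(u).
\]
As $a_{li}+a_{lj}=0$, there is no contraction between $G(u)$ and
$Z^{\e,l}(z)$, and the two signs $\sigma$ multiply to $-1$. Thus $G$
anticommutes with $Z^{\e,l}$, while it commutes with $Y^{\pm,l}$. Hence
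\[
[X(z),U(u)V(u)]=\pm Z^{\e,l}(z)\,G(u)\,\{Y^{\e,l}(z),Y^{-\e,l}(u)\}.
\]
Now $X(z')$ anticommutes with the middle factor and commutes with the other
two. This proves (\ref{wheel}), hence (\ref{serre}) and the theorem.
\hfill$\Box$

\section{Level-One Vertex Operators}

Let $B_1,\dots,B_p$ be odd elements attached to consecutive nodes, with
non-neighbours anticommuting. Write $\langle B_1,\dots,B_p\rangle_\pm$ for their
iterated bracket, in which the bracket joining nodes $i,j$ has parameter
$q^{\pm a_{ij}}$. Parentheses do not matter, because
$[[A,B]_t,C]_{t'}=[A,[B,C]_{t'}]_t$ when $[A,C]=0$. The Chevalley generators are
$e_i=X^{+,i}_0$, $f_i=X^{-,i}_0$, $h_i=H^i_0$ for $1\le i\le r$, and
\begin{gather*}
h_0=c-h_1-\dots-h_r,\\
e_0=\langle f_r,\dots,f_2,X^{-,1}_1\rangle_+\,q^{h_0-c},\qquad
f_0=(-1)^Nq^{c-h_0}\langle X^{+,1}_{-1},e_2,\dots,e_r\rangle_- .
\end{gather*}
They satisfy $\{e_i,f_j\}=\delta_{ij}[h_i]_q$ for $0\le i,j\le r$. The
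$e_i,f_i,q^{\pm h_i}$ generate the Hopf superalgebra ${\cal U}=\us$ (without
$d$), in which $q^{h_i}$ is group-like and
\[
\Delta(e_i)=e_i\otimes1+q^{h_i}\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes q^{-h_i}+1\otimes f_i .
\]
This passage to Chevalley generators (see \cite{Yam,HST}; we use the conventions
of \cite{Zha}) is needed to define vertex operators at all, and we take it as
given.

The level-zero modules have bases $v_j$ and $v^*_j$ ($1\le j\le2N$), which are
odd exactly when $j$ is even. In terms of matrix units, for $1\le i\le r$,
\[
\begin{array}{c|cccc}
&e_i&f_i&e_0&f_0\\ \hline
V_z&E_{i,i+1}&s_iE_{i+1,i}&(-1)^{N-1}zE_{2N,1}&(-1)^Nz^{-1}E_{1,2N}\\
V^*_z&s_iq^{-s_i}E_{i+1,i}&-q^{s_i}E_{i,i+1}&(-1)^NqzE_{1,2N}
&(-1)^N(qz)^{-1}E_{2N,1}
\end{array}
\]
and $h_i=\pm s_i(E_{ii}+E_{i+1,i+1})$, with the upper sign on $V_z$. The signs
of $z$ are those given by the Drinfeld generators in
\cite[Proposition 2]{Zha}. Vertex operators of type I are even intertwiners
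$\sum\phi_j\otimes v_j$ and $\sum\phi^*_j\otimes v^*_j$ from $\cal F$ to
${\cal F}\otimes V_z$ and ${\cal F}\otimes V^*_z$. Those of type II,
$\sum v_j\otimes\psi_j$ and $\sum v^*_j\otimes\psi^*_j$, have the factors in the
other order.

We add two end nodes $\Lf,\Rt$ with $a_{\Lf,1}=-1$, $a_{\Rt,r}=1$ and no other
links. Put
\[
\bar a=\frac1{2N}\sum_ja^j,\qquad
P=\prod_{k=0}^{N-1}e^{\pi\sqrt{-1}\,a_0^{2k+1}},\qquad
\Gamma=\prod_{k=0}^{N-1}e^{\pi\sqrt{-1}\frac{k}{2N}a_0^{2k+1}},
\]
and define $X^{\pm,\Lf}$ and $X^{\pm,\Rt}$ by (\ref{X}) with
\[
\begin{array}{lll}
A^\Lf=\bar a-a^1,&Y^{\pm,\Lf}=1,&F^{\pm,\Lf}=\Gamma^{\pm1},\\
A^\Rt=\bar a-a^{2N},&Y^{\pm,\Rt}=Y^{\pm,2N},&F^{\pm,\Rt}=(P\Gamma)^{\pm1}.
\end{array}
\]
The same combinations are used for the $Q$'s. In the notation of \cite{Zha},
$A^\Lf=-A^{*1}$ and $A^\Rt=A^{*,2N-1}$.

\begin{Theorem}\label{vo}
There are intertwiners of $\cal U$-modules with components
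\begin{align*}
\phi_{2N}(z)&=-X^{-,\Rt}(qz),&\phi^*_1(z)&=X^{-,\Lf}(qz)P,\\
\psi_1(z)&=X^{+,\Lf}(qz)P^{-1},&\psi^*_{2N}(z)&=qX^{+,\Rt}(qz).
\end{align*}
\end{Theorem}

\noindent{\it Proof. Step 1. The longer chain.}
The pairings of $A^\Lf,A^\Rt$ with $A^i$ are $a_{\Lf,i},a_{\Rt,i}$. Multiply
$Z^{\e,\Lf}$ or $Z^{\e,\Rt}$ by $Z^{\e',i}$, where $m(i)=2k+1$. Then $\Gamma$ in
one order and $\bar a$ in the other give the same phase
$e^{\pi\sqrt{-1}\,\e\e's_ik/2N}$. The remaining sign comes from $a^1$ for $\Lf$,
when $i>1$, and from $P$ for $\Rt$, always. So (\ref{ZZ}) holds with the same
rule for $\sigma$.

Steps 3 and 4 of section III now give (\ref{pm})--(\ref{quad}) between an end
node and each node $i$. For $N\ge2$ they also give the Serre relations at $l=1$
and $l=r$. The non-integral power carried by an end current is not changed by
the $X^{\pm,i}$, so it factors out of these identities. We count the end
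currents as odd in brackets. The factor $P^{\pm1}$ anticommutes with every
$X^{\pm,i}$. It makes $\phi^*_1$ and $\psi_1$ behave as even operators, and
changes each bracket with an odd element only by an overall sign.

\medskip\noindent{\it Step 2. Reduction to one component.}
The right adjoint actions of $\cal U$ on operators, for $\Delta$ and for its
opposite, are given by $T\cdot q^{h_i}=q^{-h_i}Tq^{h_i}$ and
\begin{align*}
\text{type I:}\quad&T\cdot e_i=q^{-h_i}[T,e_i],&
T\cdot f_i&=Tf_i-(-1)^{[T]}f_iq^{h_i}Tq^{-h_i},\\
\text{type II:}\quad&T\cdot f_i=q^{h_i}[T,f_i],&
T\cdot e_i&=Te_i-(-1)^{[T]}e_iq^{-h_i}Tq^{h_i}.
\end{align*}
The intertwining conditions read
$\phi_k\cdot x=(-1)^{[x]}\sum_jx_{kj}\phi_j$ and
$\psi_k\cdot x=\sum_jx_{kj}\psi_j$, and likewise for $\phi^*,\psi^*$. So we need
a homomorphism from the corresponding right module of row vectors that sends
the extreme row to the given component $T$.

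Put $(g_i,\bar g_i)=(f_i,e_i)$ for type I and $(e_i,f_i)$ for type II. List the
nodes as $i_0,i_1,\dots,i_r$, starting from the end node $i_0$ of $T$. Put
$T_p=T\cdot g_{i_1}\cdots g_{i_p}$. The operator $T$ has the weight of the
extreme row. Step 3 will show that
\begin{itemize}
\item[(a)] $T\cdot\bar g_i=0$ for $i\ne0$, and $T\cdot g_i=0$ for $i\ne i_1$;
\item[(b)] $T_2\cdot g_{i_1}=0$ if $N\ge2$;
\item[(c)] $T\cdot\bar g_0=\lambda T_r$, where
$\lambda=z,\ (-1)^{N-1}z,\ (-1)^Nz^{-1},\ -z^{-1}$ for
$\phi,\phi^*,\psi,\psi^*$.
\end{itemize}
By the table, the extreme row satisfies the same conditions, and its $T_p$ form
a basis. So it suffices to see that (a)--(c) and the weight determine the action
of each generator on the $T_p$.

First, $T_p\cdot g_{i_m}=0$ for $m\ne p+1$. For $m>p+1$ this follows from (a),
and for $m=p$ from $g_{i_m}^2=0$. For $m<p$, anticommutation reduces it to
$p=m+1$. That case is (b) if $m=1$. If $m\ge2$, apply the Serre relation at
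$i_m$ to $T_{m-2}$. Every monomial of (\ref{Sigma}) other than
$g_{i_{m-1}}g_{i_m}g_{i_{m+1}}g_{i_m}$ begins with a generator that kills
$T_{m-2}$, so this one kills it too.

Next, the relations $\{e_i,f_j\}=\delta_{ij}[h_i]_q$, with (a) and (c),
determine $T_p\cdot\bar g_i$ for $0\le i\le r$. In particular
$T_p\cdot\bar g_{i_p}=\pm T_{p-1}$. Finally
$\lambda T_r\cdot g_0=T\cdot[h_0]_q$. This determines every $T_p\cdot g_0$,
since $g_0$ anticommutes with the $\bar g_{i_p}$.

\medskip\noindent{\it Step 3. The three conditions.}
By step 1, $T$ supercommutes with all currents of the opposite sign, and with
those of its own sign at the nodes $i_2,\dots,i_r$. This gives (a), including
the case of $g_0$, which is a bracket of currents of the opposite sign times a
Cartan factor. Counting weights shows that
$T_p=\langle T,g_{i_1},\dots,g_{i_p}\rangle_-$ and
$T_2\cdot g_{i_1}=[T_2,g_{i_1}]$. When expanded, the latter is a multiple of
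(\ref{Sigma}) at the node $i_1$. This gives (b).

For (c) write $g_i=X^{\e,i}_0$ and $g'_i=X^{\e,i}_{-\e}$. For adjacent nodes,
(\ref{quad}) gives
\begin{equation}\label{move}
\langle g_i,g'_j\rangle_+=q^{a_{ij}}\langle g'_i,g_j\rangle_- .
\end{equation}
It also holds with $g_{i_0},g'_{i_0}$ replaced by $T,(qz)^{-\e}T$. Put
$\alpha=a_{i_0,i_1}$ and
$C_{i_0}=\langle g'_{i_1},g_{i_2},\dots,g_{i_r}\rangle_-$. Then
\[
[T,C_{i_0}]_{q^\alpha}=q^\alpha(qz)^{-\e}\,T_r .
\]
Now $h_0$ commutes with $C_{i_0}$, and $q^{h_0}Tq^{-h_0}=q^{-\e\alpha}T$. So
for types I and II respectively,
\begin{equation}\label{last}
q^{-h_0}[T,C_{i_0}q^{h_0-1}]=z\,T_r,\qquad
q^{h_0}[T,q^{1-h_0}C_{i_0}]=z^{-1}T_r .
\end{equation}
Since $\sum_{i<r}a_{i,i+1}=0$, repeated use of (\ref{move}) gives
$C_\Rt=\langle g_r,\dots,g_2,g'_1\rangle_+$. Reversing its $2N-2$ brackets gives
$C_\Rt=(-1)^{N-1}C_\Lf$. On $\cal F$ we have $e_0=C_\Rt q^{h_0-1}$ in type I and
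$f_0=(-1)^Nq^{1-h_0}C_\Lf$ in type II. Thus (\ref{last}) is (c). \hfill$\Box$

\medskip\noindent{\it Remark.} Our $\phi_{2N}$ is that of \cite{Zha}. The other
three components differ from those printed there only in their cocycle factors.
Some change is necessary: for $N=1$ the printed $\phi^*_1$ anticommutes with
$X^{+,1}$ by (\ref{wick}), although it should commute with it. As noted in
\cite{YZ}, the construction of \cite{Zha} concerns intertwiners for $\us$, which
is also the scope of theorem \ref{vo}. An extension to the generators $H^{2N}_n$
is given in \cite{YZ}.

\end{document}
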